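\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathrm c}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Maximum of the hierarchical DG model]
{A short proof of the limit law for the maximum of the subcritical
hierarchical DG model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integer-valued Gaussian field, or DG model, on the
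hierarchical lattice $\{0,\dots,b-1\}^n$ at inverse temperature
$\beta<\beta_\cc:=2\pi^2/\log b$. Biskup and Huang proved that, along
suitable subsequences, its centered maximum tends to a discrete, randomly
shifted Gumbel law and its extremal process tends to a decorated Poisson
process with random intensity. We give a short proof of both theorems for all
$\beta\in(0,\beta_\cc)$. One minus the Laplace functional of the field obeys
the recursion of a Gaussian Branching Random Walk up to multiplicative errors,
and these errors are summable. The recursion is concave and so does not amplify
them. This observation replaces the coupling to the Gaussian Free Field, the
ballot estimates and the tightness analysis of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For many logarithmically correlated fields, the centered maximum converges to a
Gumbel law with a random shift, and the near-maximal values converge to a
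Poisson process of clusters. For Branching Random Walks this is due to
A\"id\'ekon~\cite{Aidekon} and Madaule~\cite{Madaule}. For the Gaussian Free
Field (GFF) on $\Z^2$ it is due to Bramson, Ding and Zeitouni~\cite{BDZ} and
Biskup and Louidor~\cite{BL}. Several non-Gaussian fields have since been
reached by coupling them to the GFF scale by scale; see Bauerschmidt and
Hofstetter~\cite{BaH}, Hofstetter~\cite{Hof} and Barashkov, Gunaratnam and
Hofstetter~\cite{BGH}.

The \emph{DG model} is the GFF conditioned to take integer values. On $\Z^2$ it
delocalizes at high temperature (Fr\"ohlich and Spencer~\cite{FS}). On the
hierarchical lattice, where the GFF is a Branching Random Walk, Biskup and
Huang~\cite{BH} found the limit laws of the maximum and of the extremal process
throughout the subcritical regime. Their later paper~\cite{BH2} treats
correlations at and slightly beyond the critical point.

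\subsection{Overview}
The proof in \cite{BH} has four stages. It controls the renormalization group
flow, couples the increments of the DG model to those of the GFF within a
bounded distance, combines the coupling with ballot estimates to get tightness
of the maximum and of the level sets, and finally converts the extremal process
of one field into that of the other.

We keep the first stage, in condensed form, and replace the coupling, the
tightness analysis and the conversion by one inequality,
Proposition~\ref{prop-comp}. It compares two deterministic functions of one real
variable, and its proof is a short induction. Apart from textbook facts, we
quote only results on the Gaussian Branching Random Walk, which are collected in
Theorem~\ref{thm-BRW}. The two deep ones, due to A\"id\'ekon and Madaule,
underlie \cite{BH} as well. No statement of \cite{BH} or \cite{BH2} is assumed.

\section{Main results}

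We now define the model and state the two theorems. They are Theorems~2.1
and~2.3 of~\cite{BH}.

\subsection{The model and its maximum}
Fix an integer $b\ge2$ and let $\Lambda_n:=\{0,\dots,b-1\}^n$, with
$\Lambda_0:=\{\varnothing\}$. For $x,y\in\Lambda_n$, let $d(x,y)$ be $n$ minus
the length of the longest common prefix of $x$ and~$y$. With
$\sigma_k:=\sum_{j=0}^kb^j$, the hierarchical Laplacian is
\begin{equation}\label{E:Lap}
\Delta_nf(x):=-\sigma_n^{-1}f(x)+\sum_{k=1}^n
\frac{\sigma_{k-1}^{-1}-\sigma_k^{-1}}{b^k}
\sum_{y\colon d(x,y)\le k}\bigl[f(y)-f(x)\bigr].
\end{equation}
The DG model at inverse temperature $\beta>0$ is the probability measure
$P_{n,\beta}$ that gives $\varphi\in\Z^{\Lambda_n}$ a mass proportional to
$\e^{\frac12\beta(\varphi,\Delta_n\varphi)}$. Set
\[
\beta_\cc:=\frac{2\pi^2}{\log b},\qquad
\alpha:=\sqrt{2\log b},\qquad
\lambda:=\alpha\sqrt\beta,\qquad
m_n:=\frac1{\sqrt\beta}\Bigl[\alpha n-\frac3{2\alpha}\log n\Bigr].
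\]
Both results concern sequences of naturals $\{n_k\}$ such that
\begin{equation}\label{E:seq}
n_k\to\infty\quad\text{and}\quad
s:=\lim_{k\to\infty}\bigl(m_{n_k}-\lfloor m_{n_k}\rfloor\bigr)\text{ exists.}
\end{equation}

\begin{theorem}[Maximum]\label{thm-max}
There is a random variable $\ZZ$ with values in $(0,\infty)$ and, for each
$\beta\in(0,\beta_\cc)$, a constant $\hat c_\beta(0)\in(0,\infty)$ such that,
whenever \eqref{E:seq} holds,
\[
P_{n_k,\beta}\Bigl(\,\max_{x\in\Lambda_{n_k}}\varphi_x\le\lfloor m_{n_k}\rfloor+r\Bigr)
\underset{k\to\infty}\longrightarrow
\E\exp\bigl\{-\hat c_\beta(0)\e^{\lambda s}\ZZ\,\e^{-\lambda r}\bigr\},
\qquad r\in\Z.
\]
\end{theorem}

\subsection{Extremal process}
Place $x\in\Lambda_n$ at the point $[x]_n:=\sum_{i=1}^nx_ib^{-i}$ of $[0,1]$.
For $\varphi$ sampled from $P_{n,\beta}$, let
\[
\eta_n:=\sum_{x\in\Lambda_n}\delta_{[x]_n}\otimes\delta_{\varphi_x-\lfloor m_n\rfloor}.
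\]
Radon measures on $[0,1]\times\R$ carry the vague topology.

\begin{theorem}[Extremal process]\label{thm-proc}
There is a random Borel measure $Z$ on $[0,1]$ that is a.s.\ finite, diffuse and
positive on all non-empty relatively open sets, for which the following holds.
For each $\beta\in(0,\beta_\cc)$ there are $\tilde c_\beta\in(0,\infty)$ and a
law $\nu_\beta$ on locally finite point measures $\zeta$ on $\Z$, with
$\zeta(\{0\})\ge1$ and $\zeta((0,\infty))=0$ a.s., such that \eqref{E:seq}
implies
\begin{equation}\label{E:proc}
\eta_{n_k}\ \underset{k\to\infty}{\overset{\rm law}\longrightarrow}\
\sum_{i,j}\delta_{x_i}\otimes\delta_{h_i+t^{(i)}_j}.
\end{equation}
Here, given $Z$, the points $(x_i,h_i)$ form a Poisson process of intensity
\[
\tilde c_\beta\,\e^{\lambda s}\,Z\otimes\sum_{j\in\Z}\e^{-\lambda j}\delta_j,
\]
and the measures $\sum_j\delta_{t_j^{(i)}}$ are i.i.d.\ with law $\nu_\beta$,
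independent of $Z$ and of the Poisson process. The limit has a.s.\ finitely many
points above each level.
\end{theorem}

The laws of $\ZZ$ and $Z$ do not depend on $\beta$. The proofs give
$\ZZ=Z([0,1])$ and $\hat c_\beta(0)=\tilde c_\beta/(\e^\lambda-1)$.

\subsection{Discussion}
Several ingredients come from Biskup and Huang~\cite{BH}. Our
Lemma~\ref{lem-branch} is a form of their tree-indexed Markov chain (their
Lemma~3.2). The bound on ratios of Fourier coefficients behind
Proposition~\ref{prop-flow} is their Lemma~4.2, and we only shorten its proof.
So is the plan of treating the last $k$ generations as a decoration of a
Gaussian walk, letting $k\to\infty$, and extracting $\nu_\beta$ by compactness.

What we add is the way this plan is carried out, namely
Proposition~\ref{prop-comp} and its use in Section~\ref{sec-limit}. The principle
behind it is classical: monotone subhomogeneous maps do not expand Thompson's
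metric \cite{Thompson,KN}. We apply it to the discrete-time version of McKean's
representation~\cite{McKean} of the Fisher--KPP equation. It matters that the
errors are relative ones. An additive error can grow by a factor~$b$ in each
generation, while a relative error does not grow at all.

Spatial positions are recovered by conditioning on the first few generations, as
in Mallein~\cite{Mallein} and \cite[Section~7.4]{BH}. The measure $Z$ is the
critical cascade measure of the Gaussian walk. It is known to be diffuse
\cite{BKNSW,Mallein}, and we include a brief proof.

Our argument does not produce the pathwise coupling of \cite[Theorem~3.6]{BH},
which is of interest in itself. Like that of \cite{BH}, it says nothing about
the maximum for $\beta\ge\beta_\cc$.

\subsection{Outline}
Section~\ref{sec-idea} sets up the recursion and states the two estimates on
which everything rests. They are proved in Section~\ref{sec-flow}.
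Section~\ref{sec-limit} derives the limit laws.

\section{The main idea}\label{sec-idea}

We embed the DG model in a family of measures indexed by a real boundary value.
This family is closed under removing the root of the tree.

\subsection{Iterative description}
Attach i.i.d.\ $\NN(0,1/\beta)$ variables $\xi_x$ to the vertices $x$ of the
tree $\bigcup_{n\ge0}\Lambda_n$. We write $\PP$ and $\E$ for their law and
expectation, $\xi$ for a generic copy, and $|x|$ for the length of $x$. Define a
Branching Random Walk by
\[
V_\varnothing:=0,\qquad V_{xi}:=V_x+\xi_x,\quad i=0,\dots,b-1.
\]
Thus a particle first moves and then splits. Let $\rho_n$ be the density of the
Gaussian vector $\{V_x+\xi_x\colon x\in\Lambda_n\}$. This vector is the
hierarchical GFF:

\begin{lemma}\label{lem-GFF}
The density $\rho_n(\varphi)$ exists and is proportional to
$\e^{\frac12\beta(\varphi,\Delta_n\varphi)}$.
\end{lemma}

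\begin{proof}
For $0\le k\le n$ let $Q_k$ be the operator of averaging over $d$-balls of
radius $k$, and let $Q_{n+1}:=0$. The orthogonal projections $Q_j-Q_{j+1}$,
$0\le j\le n$, add up to the identity. On the range of the $j$-th one, $Q_k$
equals $1$ for $k\le j$ and $0$ for $k>j$. On this range, therefore,
\[
-\Delta_n=\sigma_n^{-1}+\sum_{k=1}^n(\sigma_{k-1}^{-1}-\sigma_k^{-1})(1-Q_k)
=\sigma_j^{-1}
\qquad\text{and}\qquad\sum_{k=0}^nb^kQ_k=\sigma_j.
\]
So $(-\Delta_n)^{-1}=\sum_{k=0}^nb^kQ_k$, which has kernel $n+1-d(x,y)$. This is
$\beta$ times the covariance of $V_x+\xi_x$ and $V_y+\xi_y$.
\end{proof}

For $h\in\R$, define a probability measure $P_n^h$ on $\Z^{\Lambda_n}$, with
expectation $E_n^h$, by
\[
P_n^h(\varphi):=\frac{\rho_n(\varphi-h)}{F_n(h)},\qquad
F_n(h):=\sum_{\varphi\in\Z^{\Lambda_n}}\rho_n(\varphi-h).
\]
The series converges locally uniformly, so $F_n$ is continuous. It is also
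positive and $1$-periodic. We have $P_n^0=P_{n,\beta}$ by Lemma~\ref{lem-GFF},
and
\begin{equation}\label{E:shift}
P_n^{h+j}\text{ is the law of $\varphi+j$ under }P_n^h,\qquad j\in\Z.
\end{equation}
We measure how far $F_n$ is from being constant by
\[
R_n:=\log\frac{\max F_n}{\min F_n}<\infty.
\]
Identifying $\Lambda_n$ with $\Lambda_\ell\times\Lambda_{n-\ell}$, we get:

\begin{lemma}\label{lem-branch}
For $0\le\ell\le n$ and $h\in\R$,
\begin{equation}\label{E:branch}
P_n^h=\E\Bigl[\,W\bigotimes_{z\in\Lambda_\ell}P_{n-\ell}^{h+V_z}\Bigr],
\quad\text{where}\quad
W:=\frac1{F_n(h)}\prod_{z\in\Lambda_\ell}F_{n-\ell}(h+V_z).
\end{equation}
Moreover, $\E W=1$ and $|\log W|\le b^\ell R_{n-\ell}$.
\end{lemma}

\begin{proof}
Conditioning on $\{\xi_x\colon|x|<\ell\}$ gives
\[
\rho_n(\varphi-h)=\E\prod_{z\in\Lambda_\ell}\rho_{n-\ell}(\varphi_{z\cdot}-h-V_z).
\]
Both sides are continuous in $\varphi$, so this holds at every integer point,
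which is \eqref{E:branch}. Summing over $\varphi$ yields $\E W=1$. Hence $1$
lies between $\inf W$ and $\sup W$, and the ratio of these is at most
$\exp\{b^\ell R_{n-\ell}\}$.
\end{proof}

\subsection{Control of the flow}
For $\ell=1$, the identity $\E W=1$ is the renormalization group recursion
\begin{equation}\label{E:RG}
F_{k+1}(h)=\E\bigl[F_k(h+\xi)^b\bigr].
\end{equation}
Subcriticality is used only through the next statement.

\begin{proposition}\label{prop-flow}
If $\beta\in(0,\beta_\cc)$, then $\sum_{k\ge0}R_k<\infty$.
\end{proposition}

From now on we fix $\beta\in(0,\beta_\cc)$ and put
$\epsilon_k:=b\sum_{j\ge k}R_j$, so that $\epsilon_k\to0$.

\subsection{Comparison}
Let $\FF$ be the set of functions $f\colon\Z\to[0,\infty]$ that vanish at all
sufficiently negative integers. For $f\in\FF$, define
\[
u_n^f(h):=1-E_n^h\exp\Bigl\{-\sum_{x\in\Lambda_n}f(\varphi_x)\Bigr\},\qquad h\in\R.
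\]
An important case is $g:=\infty\cdot1_{[0,\infty)}$, with the convention
$0\cdot\infty=0$, for which $u_n^g(h)=P_n^h(\max_x\varphi_x\ge0)$.

The Gaussian counterpart of $u_n^f$ is generated by the map
\[
Tu(h):=\E\,\Phi\bigl(u(h+\xi)\bigr),\qquad\Phi(t):=1-(1-t\wedge1)^b,
\]
acting on measurable $u\colon\R\to[0,\infty)$. Indeed, by induction on $n$,
\begin{equation}\label{E:McKean}
T^nu(h)=1-\E\prod_{x\in\Lambda_n}\bigl(1-u(h+V_x)\bigr)\qquad\text{if }0\le u\le1.
\end{equation}
The key estimate says that the two evolutions agree up to a factor that is
uniform in $n$, $h$ and~$f$:

\begin{proposition}[Comparison]\label{prop-comp}
For all $f\in\FF$ and $0\le k\le n$,
\begin{equation}\label{E:comp}
\e^{-\epsilon_k}\,T^{n-k}u_k^f\le u_n^f\le\e^{\epsilon_k}\,T^{n-k}u_k^f
\qquad\text{on }\R.
\end{equation}
\end{proposition}

\section{Renormalization group flow and comparison}\label{sec-flow}

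Here we prove the two propositions above. The first argument is that of
\cite[Section~4.1]{BH}.

\begin{proof}[Proof of Proposition~\ref{prop-flow}]
Let $\theta:=\e^{-2\pi^2/\beta}$, so that $\beta<\beta_\cc$ means $b\theta<1$.
Write $F_k(h)=\sum_{q\in\Z}a_k(q)\e^{2\pi\mathrm iqh}$. Poisson summation and
\eqref{E:RG} give
\[
a_0(q)=\theta^{q^2},\qquad a_{k+1}(q)=\theta^{q^2}a_k^{*b}(q),
\]
where $*$ denotes convolution on $\Z$. So each $a_k$ is positive, even and
summable. We claim that, with $c_k:=\theta(b\theta)^k<1$,
\begin{equation}\label{E:ratio}
a_k(q+1)\le c_k\,a_k(q),\qquad q\ge0.
\end{equation}
This is clear for $k=0$. Assume it for $k$ and let $q\ge0$. Among $b$ integers
with sum $q+1$, at least one is positive. By symmetry and \eqref{E:ratio},
\begin{align*}
a_k^{*b}(q+1)&\le b\sum_{j\ge1}a_k(j)\,a_k^{*(b-1)}(q+1-j)\\
&\le bc_k\sum_{j\ge1}a_k(j-1)\,a_k^{*(b-1)}(q+1-j)\le bc_k\,a_k^{*b}(q).
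\end{align*}
As $\theta^{(q+1)^2}\le\theta\cdot\theta^{q^2}$, we get \eqref{E:ratio} for $k+1$.

It follows that $a_k(q)\le c_k^{|q|}a_k(0)$, and so
$|F_k/a_k(0)-1|\le2c_k/(1-c_k)$. Hence $R_k=O((b\theta)^k)$.
\end{proof}

For the second proof, observe that $\Phi$ is non-decreasing and concave on
$[0,\infty)$, with $\Phi(0)=0$. Therefore $T$ preserves order, and
\begin{equation}\label{E:T}
T(cu)\le c\,Tu\quad(c\ge1),\qquad T(u+v)\le Tu+Tv.
\end{equation}
The iterates of $T$ inherit all three properties.

\begin{proof}[Proof of Proposition~\ref{prop-comp}]
We omit the superscript $f$. Lemma~\ref{lem-branch} with $\ell=1$ gives
\[
u_{n+1}(h)=\E\bigl[W\,\Phi\bigl(u_n(h+\xi_\varnothing)\bigr)\bigr]
\]
with $|\log W|\le bR_n$, where we used $\E W=1$. Thus
\begin{equation}\label{E:one}
\e^{-bR_n}\,Tu_n\le u_{n+1}\le\e^{bR_n}\,Tu_n.
\end{equation}
Suppose that $u_n\le cv$ and $v\le cu_n$ for some function $v$ and some $c\ge1$.
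Then \eqref{E:T} and \eqref{E:one} yield
\[
u_{n+1}\le c\,\e^{bR_n}\,Tv\qquad\text{and}\qquad Tv\le c\,\e^{bR_n}\,u_{n+1}.
\]
Starting from $n=k$, $v=u_k$ and $c=1$, the claim follows by induction.
\end{proof}

\section{Limit law}\label{sec-limit}

It remains to insert the known asymptotics of $T^n$ into \eqref{E:comp} and to
read off the limits.

\subsection{The Gaussian input}
Put $U_x:=\alpha^2|x|-\lambda V_x$ and $M_n:=\max_{x\in\Lambda_n}V_x$. Then $U$
is a Branching Random Walk in which every particle has $b$ children, displaced
by a common $\NN(\alpha^2,\alpha^2)$ variable. Its law does not depend on
$\beta$. We have
\[
\E\sum_{|x|=1}\e^{-U_x}=1,\qquad\E\sum_{|x|=1}U_x\e^{-U_x}=0,\qquad
U_x-\tfrac32\log n=-\lambda(V_x-m_n)\quad(x\in\Lambda_n).
\]
So $U$ is in the boundary case. It is non-lattice and, the displacement being
Gaussian, it meets the moment conditions of \cite{Aidekon,Madaule}. Those papers
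allow any dependence between siblings. We quote the following.

\begin{theorem}\label{thm-BRW}
\begin{enumerate}
\item[(1)] {\rm(Lyons~\cite{Lyons}; Biggins and Kyprianou~\cite{BK}; see
also~\cite{Aidekon}.)} Almost surely, $\sum_{x\in\Lambda_n}\e^{-U_x}\to0$ and
$\sum_{x\in\Lambda_n}U_x\e^{-U_x}\to\ZZ$, where $0<\ZZ<\infty$.
\item[(2)] {\rm(A\"id\'ekon~\cite[Theorem~1.1]{Aidekon}.)} The sequence
$M_n-m_n$ is tight.
\item[(3)] {\rm(Madaule~\cite[Theorem~1.1]{Madaule}; in this
form,~\cite[Fact~1.1]{Mallein}.)} There are $c_\star\in(0,\infty)$ and a point
process $\mathcal D$ on $(-\infty,0]$, with an atom at $0$, such that
$\sum_{x\in\Lambda_n}\delta_{V_x-m_n}$ converges in law, for the vague topology,
to the superposition of independent copies of $\mathcal D$ translated by the
points of a Poisson process of intensity $c_\star\ZZ\e^{-\lambda y}\dd y$.
\end{enumerate}
\end{theorem}

Let $\kappa$ be the distribution of $\mathcal D$ translated by $y$, when $y$ is
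drawn independently from the infinite measure $c_\star\e^{-\lambda y}\dd y$. For
measurable $u\colon\R\to[0,1]$ and $c\in[0,\infty]$, set
\[
K(u):=\int\kappa(\dd\chi)\Bigl[1-\prod_{y\in\chi}\bigl(1-u(y)\bigr)\Bigr],
\qquad L(c):=1-\E\,\e^{-c\ZZ},
\]
where atoms of $\chi$ are counted with multiplicity. By part~(1), $L$ is an
increasing homeomorphism of $[0,\infty]$ onto $[0,1]$. Translating $\chi$ by $t$
maps $\kappa$ to $\e^{\lambda t}\kappa$, so $K(u(t+\cdot))=\e^{\lambda t}K(u)$.

Part~(3) covers compactly supported $u$. We need the class $\UU$ of continuous
$u\colon\R\to[0,1]$ such that $u(h)\le A\e^{-ah^2}$ for all $h\le0$ and some
$A,a>0$. A similar extension is obtained in \cite[Lemma~7.2]{BH} from a ballot
estimate. Here part~(2) is enough.

\begin{lemma}\label{lem-small}
If $v_i\in\UU$ and $v_i\downarrow0$ pointwise, then for every $t\in\R$,
\[
\delta_i(t):=\sup_{n\ge1}\ \sup_{h\le t-m_n}T^nv_i(h)\underset{i\to\infty}\longrightarrow0.
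\]
\end{lemma}

\begin{proof}
Let $a$ be the constant associated with $v_1$ and fix an integer $j>\beta/(2a)$.
For $r\in\R$, let
\[
w(h):=T^j1_{[r,\infty)}(h)=\PP(h+M_j\ge r)\ge\PP\bigl(\NN(0,j/\beta)\ge r-h\bigr).
\]
Then $w$ is positive and non-decreasing, $w\to1$ at $+\infty$, and $v_1/w\to0$
at $-\infty$. So $v_1\le2w$ outside a compact interval. By Dini's theorem,
$v_i\le2w$ on all of $\R$ once $i$ is large. Now \eqref{E:T} gives
$T^nv_i\le2T^{n+j}1_{[r,\infty)}$, and hence
\[
\limsup_{i\to\infty}\delta_i(t)\le2\sup_{n\ge1}\PP(M_{n+j}-m_n\ge r-t).
\]
Since $m_{n+j}-m_n$ is bounded, this tends to $0$ as $r\to\infty$ by
Theorem~\ref{thm-BRW}(2).
\end{proof}

\begin{lemma}\label{lem-Gauss}
Let $u\in\UU$. Then $K(u)<\infty$, and $T^nu(h_n)\to L(\e^{\lambda t}K(u))$
whenever $h_n+m_n\to t\in\R$.
\end{lemma}

\begin{proof}
Suppose first that $u<1$ has compact support. Then $K(u)<\infty$, because
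$\mathcal D$ lives on $(-\infty,0]$. The processes $\sum_x\delta_{h_n+V_x}$
converge in law to the limit in Theorem~\ref{thm-BRW}(3) translated by $t$.
Testing against $-\log(1-u)$ and using \eqref{E:McKean} gives the claim.

For general $u$, choose continuous, compactly supported $u^{(i)}<1$ with
$0\le u^{(i)}\uparrow u$. Then $K(u^{(i)})\uparrow K(u)\in[0,\infty]$ by monotone
convergence. Apply Lemma~\ref{lem-small} to $v_i:=u-u^{(i)}$. By \eqref{E:T}, for
$n$ large,
\[
0\le T^nu(h_n)-T^nu^{(i)}(h_n)\le T^nv_i(h_n)\le\delta_i(t+1).
\]
Taking $n\to\infty$ and then $i\to\infty$ proves the convergence. The same bound
shows that $L(\e^{\lambda t}K(u))\le L(\e^{\lambda t}K(u^{(i)}))+\delta_i(0)$ for
$t\le-1$. The right side is below $1$ if we take $i$ large and then $t$ very
negative. Thus $K(u)<\infty$.
\end{proof}

\subsection{Transfer to the DG model}
We first check that $u_k^f\in\UU$ for all $f\in\FF$ and $k\ge0$. Continuity
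follows from locally uniform convergence of the defining series. If $f$ vanishes
below $r$, then $u_0^f(h)\le\sum_{j\ge r}\rho_0(j-h)/\min F_0$, which has a
Gaussian tail at $-\infty$. Such a tail passes from $k$ to $k+1$, since
\eqref{E:one} and $\Phi(t)\le bt$ give, for $h\le0$,
\[
u_{k+1}^f(h)\le b\,\e^{bR_k}\Bigl[\,\sup_{y\le h/2}u_k^f(y)+\PP\bigl(\xi\ge|h|/2\bigr)\Bigr].
\]
By Lemma~\ref{lem-Gauss}, the numbers
\[
C_k(f):=\e^{-\alpha^2k}K(u_k^f)
\]
are therefore finite. Recall that $g=\infty\cdot1_{[0,\infty)}$.

\begin{proposition}\label{prop-lim}
For each $f\in\FF$, the limit $C(f):=\lim_kC_k(f)$ exists and is finite, and
\begin{equation}\label{E:lim}
u_n^f(h_n)\underset{n\to\infty}\longrightarrow L\bigl(\e^{\lambda t}C(f)\bigr)
\qquad\text{whenever }h_n+m_n\to t\in\R.
\end{equation}
Moreover, $C(g)>0$, and $C(i^{-1}1_{\{j\}})\to0$ as $i\to\infty$ for each $j\in\Z$.
\end{proposition}

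\begin{proof}
Fix $k$. As $h_n+m_{n-k}\to t-\alpha^2k/\lambda$, Lemma~\ref{lem-Gauss} shows
that $T^{n-k}u_k^f(h_n)\to L(\e^{\lambda t}C_k(f))$. So \eqref{E:comp} implies
\begin{equation}\label{E:sand}
\e^{-\epsilon_k}L\bigl(\e^{\lambda t}C_k(f)\bigr)\le\liminf_{n\to\infty}u_n^f(h_n)
\le\limsup_{n\to\infty}u_n^f(h_n)\le\e^{\epsilon_k}L\bigl(\e^{\lambda t}C_k(f)\bigr).
\end{equation}
Since $\epsilon_k\to0$, the two middle terms coincide, and
$L(\e^{\lambda t}C_k(f))$ converges to their common value. As $L$ is a
homeomorphism, $C_k(f)$ converges in $[0,\infty]$ and \eqref{E:lim} holds.

Now take $k=0$ in \eqref{E:sand}. The right side is below $1$ for very negative
$t$, so $C(f)<\infty$. Since $u_0^g>0$ everywhere, $C_0(g)>0$, and the left side
shows $C(g)>0$. Finally, let $f_i:=i^{-1}1_{\{j\}}$. Then
$u_0^{f_i}\downarrow0$, and \eqref{E:comp} with Lemma~\ref{lem-small} gives
\[
L(C(f_i))\le\e^{\epsilon_0}\sup_{n\ge1}T^nu_0^{f_i}(-m_n)\underset{i\to\infty}\longrightarrow0.
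\qedhere
\]
\end{proof}

The convergence \eqref{E:lim} also holds along subsequences, since we may set
$h_n:=t-m_n$ for the remaining~$n$. Next we identify the form of $C$. Write
$\langle\zeta,f\rangle:=\sum_j\zeta(j)f(j)$, where $\zeta(j):=\zeta(\{j\})$.

\begin{proposition}\label{prop-cluster}
Let $\tilde c_\beta:=(1-\e^{-\lambda})C(g)\in(0,\infty)$. There is a law
$\nu_\beta$ on locally finite point measures on $\Z$ with largest atom at $0$
such that, for all $f\in\FF$,
\begin{equation}\label{E:cluster}
C(f)=\tilde c_\beta\sum_{j\in\Z}\e^{-\lambda j}\int\nu_\beta(\dd\zeta)
\bigl(1-\e^{-\langle\zeta,f(j+\cdot)\rangle}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Draw $\chi$ from $\e^{-\alpha^2k}\kappa$. For each atom $y$ of $\chi$, draw an
independent field from $P_k^y$, and let $\zeta(j)$ be the total number of times
these fields take the value $j$. This defines a measure $\mu_k$ on the compact
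metrizable space $\{0,1,\dots,\infty\}^\Z$. By the definitions of $K$ and $u_k^f$,
\[
C_k(f)=\int\mu_k(\dd\zeta)\bigl(1-\e^{-\langle\zeta,f\rangle}\bigr).
\]
By \eqref{E:shift}, translating $\chi$ by $j\in\Z$ translates $\zeta$ by $j$. So
this translation maps $\mu_k$ to $\e^{\lambda j}\mu_k$. With
$\max\zeta:=\sup\{j\colon\zeta(j)>0\}$, we get
\[
\mu_k(\max\zeta\ge j)=\e^{-\lambda j}C_k(g).
\]
Hence $\max\zeta<\infty$ $\mu_k$-a.e., and the compact set
$\Omega:=\{\max\zeta=0\}$ has mass
$\mu_k(\Omega)=(1-\e^{-\lambda})C_k(g)\to\tilde c_\beta$. Splitting according to
the value of $\max\zeta$,
\begin{equation}\label{E:clusterk}
C_k(f)=\sum_{j\in\Z}\e^{-\lambda j}\int_\Omega\mu_k(\dd\zeta)
\bigl(1-\e^{-\langle\zeta,f(j+\cdot)\rangle}\bigr).
\end{equation}

Along a subsequence, the restrictions of $\mu_k$ to $\Omega$ converge weakly to
$\tilde c_\beta\nu_\beta$ for a probability measure $\nu_\beta$ on $\Omega$. Each
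integrand in \eqref{E:clusterk} involves finitely many coordinates and is
continuous on $\Omega$. It vanishes for all sufficiently negative $j$. So
dominated convergence gives \eqref{E:cluster}. The term $j=0$ there shows that
$\tilde c_\beta\nu_\beta(\zeta(l)=\infty)\le C(i^{-1}1_{\{l\}})$ for all
$l\in\Z$ and $i\ge1$. The right side tends to $0$ as $i\to\infty$, so $\zeta$ is
$\nu_\beta$-a.s.\ locally finite.
\end{proof}

\subsection{Proofs of the main results}
The law of the maximum is a special case of \eqref{E:lim}.

\begin{proof}[Proof of Theorem~\ref{thm-max}]
Let $h_n:=-\lfloor m_n\rfloor-r-1$. By \eqref{E:shift},
\[
P_{n,\beta}\bigl(\max\nolimits_x\varphi_x\le\lfloor m_n\rfloor+r\bigr)=1-u_n^g(h_n).
\]
Along $\{n_k\}$ we have $h_n+m_n\to s-r-1$. So \eqref{E:lim} gives the claim with
$\hat c_\beta(0):=\e^{-\lambda}C(g)\in(0,\infty)$.
\end{proof}

For the extremal process we need the measure $Z$. Given $z\in\Lambda_\ell$, let
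$I_z:=[\,[z]_\ell,[z]_\ell+b^{-\ell})$, and let $\ZZ_z$ be the limit $\ZZ$
associated with the walk $x\mapsto U_{zx}-U_z$. The variables
$\{\ZZ_z\colon z\in\Lambda_\ell\}$ are i.i.d.\ copies of $\ZZ$, independent of
$\{\xi_x\colon|x|<\ell\}$. The following lemma is proved in Section~\ref{sec-Z}.

\begin{lemma}\label{lem-Z}
Almost surely, there is a diffuse Borel measure $Z$ on $[0,1]$ such that
$Z(I_z)=\e^{-U_z}\ZZ_z$ for every vertex $z$.
\end{lemma}

In particular, $Z([0,1])=\ZZ<\infty$, every non-empty open set has positive
mass, and the law of $Z$ does not depend on $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm-proc}]
Given $Z$, the process on the right of \eqref{E:proc} has finitely many points
$h_i$ above any level. Each cluster is locally finite and lies at or below its
$h_i$. So the process has finitely many points above any level. By
\eqref{E:cluster}, its Laplace functional is the right side of
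\begin{equation}\label{E:goal}
E_n^0\,\e^{-\int f\,\dd\eta_n}\longrightarrow
\E\exp\Bigl\{-\e^{\lambda s}\int Z(\dd x)\,C\bigl(f(x,\cdot)\bigr)\Bigr\}.
\end{equation}
It thus suffices to prove \eqref{E:goal}, along $\{n_k\}$, for every
$f\colon[0,1]\times\Z\to[0,\infty)$ that is continuous in the first variable and
vanishes outside $[0,1]\times J$ for a finite set $J$.

Consider first a step function, with $f(x,\cdot)=f_z\in\FF$ for $x\in I_z$ and
$z\in\Lambda_\ell$. Put $h_n:=-\lfloor m_n\rfloor$. By \eqref{E:shift} and
Lemma~\ref{lem-branch}, for $n\ge\ell$,
\[
E_n^0\,\e^{-\int f\,\dd\eta_n}
=\E\Bigl[\,W\prod_{z\in\Lambda_\ell}\bigl(1-u_{n-\ell}^{f_z}(h_n+V_z)\bigr)\Bigr].
\]
Here $|\log W|\le b^\ell R_{n-\ell}\to0$, and
$h_n+V_z+m_{n-\ell}\to s-U_z/\lambda$ along $\{n_k\}$. By \eqref{E:lim} and
bounded convergence, the right side tends to
\[
\E\prod_{z\in\Lambda_\ell}\Bigl(1-L\bigl(\e^{\lambda s-U_z}C(f_z)\bigr)\Bigr)
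=\E\exp\Bigl\{-\e^{\lambda s}\sum_{z\in\Lambda_\ell}\e^{-U_z}\ZZ_z\,C(f_z)\Bigr\}.
\]
By Lemma~\ref{lem-Z}, this is \eqref{E:goal} for step functions.

A continuous $f$ lies between the two step functions given by its infimum and
its supremum over each $I_z$. These converge to $f$ uniformly as
$\ell\to\infty$. By \eqref{E:cluster} and dominated convergence, $C$ is
continuous on $[0,\infty)^J$. Hence the limits for the two step functions both
tend to the right side of \eqref{E:goal}. The left side is monotone in $f$, so
\eqref{E:goal} follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-Z}}\label{sec-Z}
Split the sum defining $\ZZ_z$ according to the first step and use both limits
in Theorem~\ref{thm-BRW}(1). This gives, a.s.\ for all $z$,
\[
\e^{-U_z}\ZZ_z=\sum_{i=0}^{b-1}\e^{-U_{zi}}\ZZ_{zi}.
\]
By Kolmogorov's extension theorem, these numbers are the masses of the cylinders
under a measure on $\{0,\dots,b-1\}^\N$. Let $Z$ be its image under the base-$b$
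expansion. That map is injective off a countable set, so it suffices to show
that the measure on sequences has no atoms.

Let $\E_\ell$ and $\Var_\ell$ refer to conditioning on $\{\xi_x\colon|x|<\ell\}$.
The variables $X_z:=\exp\{-\e^{-U_z}\ZZ_z\}$, $z\in\Lambda_\ell$, are
conditionally independent, take values in $(0,1)$ and have product $\e^{-\ZZ}$.
By martingale convergence, a.s.,
\[
1+\sum_{z\in\Lambda_\ell}\Var_\ell(X_z)
\le\prod_{z\in\Lambda_\ell}\frac{\E_\ell(X_z^2)}{(\E_\ell X_z)^2}
=\frac{\E_\ell(\e^{-2\ZZ})}{(\E_\ell\,\e^{-\ZZ})^2}
\underset{\ell\to\infty}\longrightarrow1.
\]
Also, $\min_z\E_\ell X_z=1-L(\max_z\e^{-U_z})\to1$ by Theorem~\ref{thm-BRW}(1).
Chebyshev's inequality and a union bound now show that $\min_zX_z\to1$ in
probability. So the largest mass of a cylinder of depth $\ell$ tends to $0$ in
probability. It bounds the mass of every atom, and hence there are none. \qed

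\end{document}
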